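\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\ex{\mathrm{ex}}
\def\din{d_{\mathrm{in}}}
\def\F{\mathcal{F}_{n,s,t}}
\def\half{\lfloor n/2\rfloor}
\def\tur{\lfloor n^2/4\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{A short proof for the Tur\'an number and the decomposition number of intersecting odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_{s,t}$ be formed by $s\ge0$ triangles and $t\ge1$ longer odd cycles that share one vertex and are otherwise disjoint. Hou, Qiu and Liu proved that $\ex(n,H_{s,t})=\tur+(s+t-1)^2$ for large $n$, and that this many parts suffice to decompose any $n$-vertex graph into copies of $H_{s,t}$ and single edges. They also found all extremal graphs for both problems. We give short elementary proofs of both theorems, including the extremal graphs. No stability theorem or regularity lemma is used, and the only result we quote is the Tutte--Berge formula.
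\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $N(x)$ and $d(x)$ for the neighborhood and degree of a vertex $x$, and $e(G)$, $\delta(G)$, $\Delta(G)$, $\nu(G)$ for the number of edges, minimum degree, maximum degree and matching number of $G$. For $U,W\subseteq V(G)$, not necessarily disjoint, $e(U,W)$ counts the ordered pairs $(u,w)\in U\times W$ with $uw\in E(G)$, and $e(U)=e(G[U])$. A set of vertices {\it covers} $G$ if it meets every edge.

The Tur\'an number $\ex(n,H)$ is the maximum of $e(G)$ over the $n$-vertex graphs $G$ that are {\it $H$-free}, that is, have no subgraph isomorphic to $H$. The balanced complete bipartite graph on $n$ vertices is denoted by $T_{n,2}$. It has $\tur$ edges.

By $H_{s,t}$ we mean any graph obtained from $s$ triangles and $t$ odd cycles of length at least $5$ (the {\it long} cycles) by identifying one vertex from each. The identified vertex is the {\it center}. The case $t=0$ was settled by Erd\H{o}s, F\"uredi, Gould and Gunderson.

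\begin{thm}[\cite{EFGG}]
If $k\ge1$ and $n\ge50k^2$, then $\ex(n,H_{k,0})-\tur$ equals $k^2-k$ for odd $k$ and $k^2-\frac32k$ for even $k$.
\end{thm}

Hou, Qiu and Liu treated long cycles of equal length in \cite{HQL16}, and all cases with $t\ge1$ in \cite{HQL}. Let $\F$ consist of the graphs obtained from $T_{n,2}$ by adding a copy of $K_{s+t-1,s+t-1}$ inside one part. When $(s,t)=(3,1)$, it also contains the graphs obtained by adding three disjoint triangles, $3K_3$, inside one part.

\begin{thm}[\cite{HQL}]\label{T1}
Let $H=H_{s,t}$ with $s\ge0$ and $t\ge1$. For all sufficiently large $n$,
$$\ex(n,H)=\tur+(s+t-1)^2,$$
and the extremal graphs are exactly the members of $\F$.
\end{thm}

This Tur\'an number was also determined by Yuan \cite{Yuan}, as reported by Zhu and Chen \cite{ZC}, who extended the formula to odd-balloonings of trees.

The second theorem of \cite{HQL} concerns decompositions. Let $\phi(G,H)$ be the least number of parts in a partition of $E(G)$ into copies of $H$ and single edges, and let $\phi(n,H)$ be its maximum over $n$-vertex graphs $G$. An $H$-free graph has $\phi(G,H)=e(G)$, so $\phi(n,H)\ge\ex(n,H)$. Equality holds for the triangle by Erd\H{o}s, Goodman and P\'osa \cite{EGP} and for larger cliques by Bollob\'as \cite{Bol}. Pikhurko and Sousa predicted the following.

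\begin{conj}[\cite{PS}]
If $H$ is not bipartite, then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$.
\end{conj}

\"Ozkahya and Person \cite{OP} proved this for edge-critical graphs, Liu and Sousa \cite{LS} for $H_{k,0}$, and Hou, Qiu and Liu for the other graphs $H_{s,t}$.

\begin{thm}[\cite{HQL}]\label{T2}
Let $H=H_{s,t}$ with $s\ge0$ and $t\ge1$. For all sufficiently large $n$,
$$\phi(n,H)=\ex(n,H),$$
and the $n$-vertex graphs $G$ with $\phi(G,H)=\ex(n,H)$ are exactly the members of $\F$.
\end{thm}

The proofs in \cite{HQL} use the Erd\H{o}s--Simonovits stability theorem, its analogue for $\phi$ from \cite{OP}, the Chv\'atal--Hanson formula \cite{CH} and a degree-sum lemma from \cite{EFGG}. They also need an embedding lemma that allows exceptional vertices, and two packing algorithms. The proof in \cite{ZC}, which gives the value of $\ex(n,H)$, replaces stability by Simonovits's theorem on symmetric extremal graphs and uses the same results of \cite{CH,EFGG}.

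We prove Theorems \ref{T1} and \ref{T2} without these tools. There are three simplifications.
\begin{enumerate}
\item A neighborhood in an $H$-free graph contains no long path. When $\delta(G)\ge\half$, this gives at once a bipartition with a bounded error at {\it every} vertex (Lemma \ref{tidy}), so exceptional vertices never arise.
\item In the exact count we charge all missing edges between the two parts to one part (Lemma \ref{count}). The weak bound $e\le(\Delta+1)\nu$ then suffices.
\item For $\phi$, we show that a graph for which induction by deleting one or two vertices gains nothing is $H$-free (Lemma \ref{free}). Thus Theorem \ref{T2} reduces to Theorem \ref{T1}.
\end{enumerate}
The outline for Theorem \ref{T1} (pass to large minimum degree, find a bipartition, compare the edges inside the parts with the missing edges between them) is that of \cite{EFGG,HQL}. Vertex deletion for decompositions goes back to \cite{EGP,Bol} and is also used in \cite{HQL}. Both proofs end with a simple form of Simonovits's progressive induction \cite{Sim}. Other borrowed steps are credited where they occur.

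Section 2 contains the lemmas. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\section{Lemmas}

From now on $H=H_{s,t}$ is fixed, and
$$h=|V(H)|,\qquad k=s+t,\qquad r=k-1.$$
Since $t\ge1$, we have $s\le r$. The constants in $O(\cdot)$ depend only on $H$ and, within a lemma, on the constants in its hypotheses. We take $n=|V(G)|$ large in terms of these constants.

The first lemma is a weak form of the Chv\'atal--Hanson theorem. We derive it from the Tutte--Berge formula \cite{Berge}, by which every graph $J$ has a vertex set $S$ with $\nu(J)=|S|+\sum_C\lfloor|V(C)|/2\rfloor$, the sum being over the components $C$ of $J-S$.

\begin{lem}\label{match}
If $D$ is an integer and $\Delta(J)<D$, then $e(J)\le D\nu(J)$. If equality holds and $J$ has an edge, then $D$ is odd and every component of $J$ is $K_1$ or $K_D$.
\end{lem}
\begin{proof}
Take $S$ as above. Each vertex of $S$ meets fewer than $D$ edges. A component $C$ of $J-S$ with $c$ vertices satisfies
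$$e(C)\le \frac{c(\min\{c,D\}-1)}2\le\frac{D(c-1)}2\le D\lfloor c/2\rfloor,$$
with equality throughout only if $c=1$, or $C=K_D$ and $D$ is odd. Add these bounds.
\end{proof}

The second lemma is the usual greedy argument for finding paths.

\begin{lem}\label{path}
If $e(U,W)>2hn$, then $G$ has a path on $h$ vertices that starts in $U$ and alternates between $U$ and $W$. In particular, if $x$ is not the center of a copy of $H$, then $e(N(x))\le hn$.
\end{lem}
\begin{proof}
Repeatedly remove from $U$ a vertex with fewer than $h$ neighbors in $W$, or from $W$ a vertex with fewer than $h$ neighbors in $U$. There are at most $2n$ removals, each lowering $e(U,W)$ by less than $h$. So nonempty sets remain, and in them the path can be chosen greedily. For the last statement, a path on $h-1$ vertices in $N(x)$ can be cut into $k$ subpaths which together with $x$ form a copy of $H$.
\end{proof}

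Call a partition $V(G)=V_0\dot\cup V_1$ {\it tidy} if, for $i=0,1$, we have $|V_i|=n/2+O(1)$ and the neighborhood of each $x\in V_i$ differs from $V_{1-i}$ in $O(1)$ vertices. The next lemma takes the place of stability.

\begin{lem}\label{tidy}
Let $\delta(G)\ge\half$ and $V(G)=A\dot\cup B$, where $|A|=\half$. Suppose that $e(A)=O(n)$ and that $e(N(x)\cap A,N(x)\cap B)=O(n)$ for every vertex $x$. Then $G$ has a tidy partition.
\end{lem}
\begin{proof}
We have $e(A,B)\ge|A|^2-2e(A)$, so only $O(n)$ pairs in $A\times B$ are nonadjacent. Hence, if $x$ has $\alpha$ neighbors in $A$ and $\beta$ in $B$, then $\alpha\beta=O(n)$. As $\alpha+\beta\ge\half$, one of $\alpha,\beta$ is $O(1)$ and the other is $n/2-O(1)$. So $N(x)$ differs in $O(1)$ vertices either from $B$ or from $A$. Put $x$ in $V_0$ in the first case and in $V_1$ in the second.

A vertex of $A\cap V_1$ or $B\cap V_0$ lies in $n/2-O(1)$ nonadjacent pairs of $A\times B$, so there are only $O(1)$ such vertices. Thus $V_0$ and $V_1$ differ from $A$ and $B$, respectively, in $O(1)$ vertices, and the partition is tidy.
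\end{proof}

Given a partition $V(G)=V_0\dot\cup V_1$, put $G_i=G[V_i]$, $\nu_i=\nu(G_i)$ and $N_i(x)=N(x)\cap V_i$. The edges of $G_0\cup G_1$ are called {\it inner}. For $x\in V_i$ define
$$\din(x)=|N_i(x)|,\qquad \mu(x)=\nu(G[N_{1-i}(x)]),\qquad \lambda(x)=\nu(G_i-N_i(x)).$$
We need only the following easy case of the embedding lemma of \cite{HQL}.

\begin{lem}\label{embed}
If the partition is tidy and $x$ is not the center of a copy of $H$, then
\begin{equation}\label{P}
\din(x)+\mu(x)<s\qquad\text{or}\qquad\din(x)+\mu(x)+\lambda(x)\le r.
\end{equation}
\end{lem}
\begin{proof}
Suppose not. List the inner edges at $x$, then a matching that realizes $\mu(x)$, then one that realizes $\lambda(x)$, and keep the first $k$ edges of the list. They are disjoint apart from $x$, and at least $s$ of them are of the first two kinds. Assign the cycles of $H$ to them, giving the triangles to edges of the first two kinds.

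Any two vertices of one part have $n/2-O(1)$ common neighbors in the other, so the vertices $w,w'$ below can always be chosen new. An edge $xy$ of the first kind lies in a triangle $xyw$. An edge $yz$ of the second kind lies in the triangle $xyz$. An edge $yz$ of the third kind lies in a $5$-cycle $xwyzw'$. Each of these cycles has an edge $ab$ between the parts, which can be replaced by a path $aww'b$ alternating between the parts. Repeating this until every cycle has its assigned length gives a copy of $H$ with center $x$.
\end{proof}

Finally we check the lower bound. The argument for $K_{r,r}$ also appears in \cite{Zheng}.

\begin{lem}\label{lower}
No graph in $\F$ contains $H$.
\end{lem}
\begin{proof}
Suppose that there is a copy of $H$ with center $x$. Each of its $k$ cycles uses an edge of the added graph $K$. If $K=K_{r,r}$, then a side of $K$ that avoids $x$ meets all $k$ cycles. It has only $r$ vertices, a contradiction.

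Let $K=3K_3$ and $(s,t)=(3,1)$. If $x\notin V(K)$, we get four disjoint edges in $K$. If $x\in V(K)$, each of the three triangles of the copy uses one of the two edges of $K$ at $x$. Both are impossible.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The exact count is contained in the following lemma. Inequality (\ref{net}) comes from the earlier proofs \cite{EFGG,HQL,ZC}, and $K_{r,r}$ is recognized as in \cite{HQL,ZC}. The difference is that we apply (\ref{net}) to one part only.

\begin{lem}\label{count}
Let $V(G)=V_0\dot\cup V_1$. Suppose that $\nu_0,\nu_1\le r$ and that every vertex satisfies (\ref{P}). Then $e(G)\le\tur+r^2$, with equality only if $G\in\F$.
\end{lem}
\begin{proof}
If $r=0$, then $G$ is bipartite and the statement is clear. Let $r\ge1$. For $x\in V_i$ put $m(x)=|V_{1-i}\setminus N(x)|$, and let
$$m=\sum_{x\in V_0}m(x),\qquad \sigma=e(G_0)+e(G_1)-m.$$
Then $e(G)=|V_0||V_1|+\sigma$. So it suffices to show that $\sigma\le r^2$, and that equality forces $m=0$ and the inner edges to be as in the definition of $\F$.

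Let $x\in V_i$. Since $s\le r$, condition (\ref{P}) gives
\begin{equation}\label{tight}
\din(x)+\mu(x)\le r,\quad\text{with equality only if $N_i(x)$ covers $G_i$.}
\end{equation}
Deleting a vertex lowers a matching number by at most one, so $\mu(x)\ge\nu_{1-i}-m(x)$. Therefore
\begin{equation}\label{net}
\din(x)-m(x)\le r-\nu_{1-i},\quad\text{with equality only if $N_i(x)$ covers $G_i$.}
\end{equation}
Summing (\ref{net}) over a set $C\subseteq V_0$ that covers $G_0$, we get
\begin{equation}\label{cover}
e(G_0)-\sum_{y\in C}m(y)\le|C|(r-\nu_1).
\end{equation}

\medskip
\noindent{\bf Case 1.} Some vertex $x$ has $\din(x)=r$.

\medskip
\noindent Say $x\in V_0$. By (\ref{tight}), $C=N_0(x)$ covers $G_0$, $\mu(x)=0$, and $\Delta(G_1)\le r$. As $\mu(x)=0$, the non-neighbors of $x$ cover $G_1$, so $m(x)\ge e(G_1)/r$. By (\ref{cover}) and Lemma \ref{match},
\begin{align*}
\sigma&\le r(r-\nu_1)-m(x)+e(G_1)\\
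&\le r(r-\nu_1)+\Bigl(1-\frac1r\Bigr)(r+1)\nu_1=r^2-\frac{\nu_1}r.
\end{align*}
Suppose that $\sigma=r^2$. Then $G_1$ has no edges. Since $e(G_0)\le r|C|=r^2$, we have $m=0$ and $e(G_0)=r^2$, and each $y\in C$ has $r$ neighbors in $V_0\setminus C$. By (\ref{tight}), $N_0(y)$ also covers $G_0$. So all edges of $G_0$ join the disjoint $r$-sets $C$ and $N_0(y)$, and they form $K_{r,r}$.

\medskip
\noindent{\bf Case 2.} Every vertex has $\din(x)<r$, and $\nu_0,\nu_1<r$.

\medskip
\noindent We claim that $e(G_0)-m\le(r-1)(r-\nu_1)$. If some $x\in V_0$ gives equality in (\ref{net}), this follows from (\ref{cover}) with $C=N_0(x)$. Otherwise, for each $x\in V_0$ mark $\min\{m(x),\din(x)\}$ edges of $G_0$ at $x$. At most $m$ edges are marked. The unmarked edges form a graph with maximum degree less than $r-\nu_1$ and matching number at most $r-1$, so the claim follows from Lemma \ref{match}. The same lemma gives $e(G_1)\le r\nu_1$, and hence
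$$\sigma\le(r-1)(r-\nu_1)+r\nu_1<r^2.$$

\medskip
\noindent{\bf Case 3.} Every vertex has $\din(x)<r$, and (say) $\nu_1=r$.

\medskip
\noindent Summing (\ref{net}) over $V_0$ gives $2e(G_0)\le m$, and Lemma \ref{match} gives $e(G_1)\le r^2$. So $\sigma\le r^2-m/2$. Suppose that $\sigma=r^2$. Then $m=e(G_0)=0$, and by Lemma \ref{match}, $r$ is odd and the edges of $G_1$ form disjoint copies of $K_r$. Thus $(r-1)/2$ divides $\nu_1=r$, so $r=3$ and these edges form $3K_3$. A vertex $x$ of one of the triangles has $\din(x)=\lambda(x)=2$ and $\mu(x)=0$. Now (\ref{P}) gives $s>2$, that is, $(s,t)=(3,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
First let $G$ be $H$-free with $\delta(G)\ge\half$. By Lemma \ref{path}, every neighborhood spans at most $hn$ edges. So Lemma \ref{tidy}, with $A$ inside any neighborhood, gives a tidy partition. By Lemma \ref{embed}, every vertex satisfies (\ref{P}). Also $\nu_i\le r$, since the ends of $k$ disjoint edges of $G_i$ would have a common neighbor $x\in V_{1-i}$, and $\mu(x)\ge k$ contradicts (\ref{P}). Thus Lemma \ref{count} applies to $G$.

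Now put $a_n=\ex(n,H)-\tur$. For large $n$, Lemma \ref{lower} gives $a_n\ge r^2$. Let $G$ be an extremal graph. If $\delta(G)\ge\half$, then $a_n=r^2$ and $G\in\F$ by the above. Otherwise, deleting a vertex of minimum degree shows that $a_n<a_{n-1}$. So the integers $a_n$ decrease strictly until they reach $r^2$, and from then on only the first alternative can occur.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The reduction to Theorem \ref{T1} is the following lemma.

\begin{lem}\label{free}
If $n$ is large and the $n$-vertex graph $G$ satisfies
$$\phi(G,H)\ge\max\{\phi(n-1,H)+\half,\ \phi(n-2,H)+n-1\},$$
then $G$ is $H$-free.
\end{lem}
\begin{proof}
For $S\subseteq V(G)$ and a subgraph $J$, let $e_S(J)$ count the edges of $J$ that meet $S$. Let $H_1,\dots,H_p$ be edge-disjoint copies of $H$ in $G$, where $p\ge0$. Decompose $G$ into these copies, the other edges meeting $S$ taken singly, and at most $\phi(n-|S|,H)$ further parts. Comparing with the hypothesis, we obtain
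\begin{equation}\label{save}
e_S(G)-\sum_{j=1}^p\bigl(e_S(H_j)-1\bigr)\ge
\begin{cases}\half&\text{if }|S|=1,\\ n-1&\text{if }|S|=2.\end{cases}
\end{equation}
In particular $\delta(G)\ge\half$, and a vertex $x$ lies in at most $d(x)-\half$ edge-disjoint copies of $H$. Deleting the edges of a maximal family of such copies proves the following.
\begin{itemize}
\item[$(*)$] If $d(x)\le n/2+O(1)$, then $O(1)$ edges can be deleted from $G$ so that no copy of $H$ contains $x$.
\end{itemize}

\noindent{\bf Claim 1.} $\delta(G)\le n/2+O(1)$.

\medskip
\noindent Let $u,v$ have the two smallest degrees, with $d(u)\le d(v)$. Put $X=d(u)+d(v)-(n-1)$, so that $0\le X\le d(u)$, and define the integer $p$ by
$$(2k+1)(p-1)\le X<(2k+1)p.$$
It suffices to show that $p=O(1)$. Suppose that $p$ exceeds a sufficiently large constant. Then $u$ and $v$ have at least $X-1\ge p$ common neighbors. Fix a set $Z=\{z_1,\dots,z_p\}$ of them.

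We construct edge-disjoint copies $H_1,\dots,H_p$ with center $v$ such that $H_j$ contains the path $vz_ju$ on a long cycle and contains no other vertex of $Z$. For $S=\{u,v\}$ we then have $e_S(H_j)=2k+2$. So the left side of (\ref{save}) is at most $X+n-1-(2k+1)p<n-1$, a contradiction.

Suppose that $H_1,\dots,H_{j-1}$ have been found, and call their edges used. Let $U$ and $W$ be the sets of vertices outside $Z\cup\{u,v\}$ that are joined by an unused edge to $u$ and to $v$, respectively. At each of $u,v$, an earlier copy uses at most $2k-1$ edges not going to $Z$. Since $1+p+(2k-1)(p-1)\le2kp$, we get
$$|U|,|W|\ge d(u)-2kp\ge\frac{d(u)}{2k+1}-2k\ge\frac n{7k}.$$
Every vertex of $U\cup W$ has degree at least $d(v)$ in $G$, so its number of neighbors in $W$ is at least
$$d(v)+|W|-n\ge X-1-2kp\ge p-2k-2.$$
Hence $e(U,W)$ and $e(W,W)$ are both at least $(p-2k-2)n/(7k)$. There are at most $p\,e(H)\le n\,e(H)$ used edges. Discarding them, together with any $h$ vertices, lowers each count by $O(n)$, so both counts stay above $2hn$.

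Let $q_1,\dots,q_k$ be the cycle lengths of $H$, with $q_1\ge5$. By Lemma \ref{path} we can choose, one after another, vertex-disjoint paths of unused edges in $U\cup W$ as follows: one of length $q_1-4$ from $U$ to $W$, and one of length $q_i-2$ inside $W$ for each $i\ge2$. Close the first into a cycle through the path $vz_ju$, and the others into cycles through $v$. This gives $H_j$ and proves the claim.

\medskip
\noindent{\bf Claim 2.} $G$ has a tidy partition.

\medskip
\noindent By Claim 1, $(*)$ and Lemma \ref{path}, the neighborhood of a vertex of minimum degree spans $O(n)$ edges. Choose $A$ inside it with $|A|=\half$, and let $B=V(G)\setminus A$. Some $u\in A$ has $O(1)$ neighbors in $A$. Then $d(u)\le n/2+O(1)$, and $u$ is adjacent to all but $O(1)$ vertices of $B$. Let $G'$ be the graph obtained by applying $(*)$ to $u$. For any vertex $x$, the sets
$$A'=N_{G'}(x)\cap A,\qquad B'=N_{G'}(x)\cap N_{G'}(u)\cap B$$
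differ from $N(x)\cap A$ and $N(x)\cap B$ in $O(1)$ vertices. By Lemma \ref{tidy}, it is enough to show that $e_{G'}(A',B')\le2hn$.

If this fails, Lemma \ref{path} gives a path on $h-1$ vertices of $G'$ alternating between $A'$ and $B'$. Cut it up to obtain a copy of $H$ in $G'$ with center $x$. This copy avoids $u$, and a long cycle of it has a vertex of $A'$ lying between two vertices of $B'$. Replacing that vertex by $u$ gives a copy through $u$, contrary to the choice of $G'$.

\medskip
\noindent{\bf Claim 3.} This partition has $O(1)$ inner edges.

\medskip
\noindent Apply $(*)$ to any $x\in V_{1-i}$. The partition stays tidy, so $\mu(x)\le r$ in the resulting graph by Lemma \ref{embed}. Only $O(1)$ edges were deleted and $x$ misses only $O(1)$ vertices of $V_i$, so $\nu_i=O(1)$. As $\Delta(G_i)=O(1)$, the claim follows from Lemma \ref{match}.

\medskip
By Claim 3, there are $u\in V_0$ and $v\in V_1$ on no inner edge. At most $n-1$ edges meet $\{u,v\}$. By (\ref{save}), exactly $n-1$ do, so $N(u)=V_1$ and $N(v)=V_0$. By (\ref{save}) again, no copy of $H$ contains $u$ or $v$.

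Suppose that $G$ contains a copy of $H$. Let $w_1,\dots,w_5$ be consecutive vertices of a long cycle, where $w_1$ is the center. If $w_j$ and $w_{j+2}$ lie in the same part for some $j\le3$, replace $w_{j+1}$ by $u$ or $v$. Otherwise $w_1,w_5$ lie in the same part and $w_2,w_4$ in different parts. Then $w_j$ and $w_{j+3}$ lie in different parts for $j=1$ or $j=2$, and we replace $w_{j+1}w_{j+2}$ by $uv$ or $vu$. In both cases we get a copy of $H$ containing $u$ or $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $b_n=\phi(n,H)-\tur$ and $M_n=\max\{b_{n-1},b_{n-2}\}$. For large $n$, Lemma \ref{lower} gives $b_n\ge r^2$. If $b_n\ge M_n$, then every $n$-vertex graph $G$ with $\phi(G,H)=\phi(n,H)$ satisfies the hypothesis of Lemma \ref{free}. Such a graph is $H$-free, so $\phi(G,H)=e(G)$, and Theorem \ref{T1} gives $b_n=r^2$ and $G\in\F$.

Thus, for all large $n$, either $b_n<M_n$ or $b_n=r^2$. It follows that $M_{n+1}\le M_n$, and that $M_{n+2}<M_n$ whenever $M_n>r^2$. So eventually $b_n=M_n=r^2$, and the previous paragraph shows that every graph attaining $\phi(n,H)$ lies in $\F$. Conversely, the members of $\F$ attain it because they are $H$-free.
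\end{proof}

\end{document}
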